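\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\I}{{\bf 1}}
\renewcommand\d{{\rm d}}
\renewcommand\o{{\rm o}}
\newcommand{\e}{{\rm e}}
\newcommand{\im}{{\rm i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\F}{{\bar F}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\newcommand{\dto}{\stackrel{\rm d}{\longrightarrow}}

\begin{document}
\title{A coupling proof of asymptotic normality\\
for Poisson models of overlapping spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

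\begin{abstract}
\noindent
Hug, Last, Pawlas and Weil proved a central limit theorem for a family of
estimators of the radius distribution in a Boolean model of balls. This note
gives a short proof of their theorem, including the formula for the asymptotic
variance and its positivity. One inserts a ball, deletes the balls that are
closer to a given point, and shows that the total effect on the data has finite
mean. This single estimate yields both the variance and an approximate
differential equation for the characteristic function. The argument also
covers more general weight functions and observation windows.
\end{abstract}

\section{Introduction}

Let $d\ge2$, $\R^+:=[0,\infty)$, and let $\Psi$ be a Poisson process on
$\X:=\R^d\times\R^+$ with intensity measure
$\Lambda(\d(y,r)):=\gamma\,\d y\,\G(\d r)$. Here $0<\gamma<\infty$, and $\G$ is
the law of a random variable $R\ge 0$ with $\BP(R>0)>0$ and
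\begin{equation}\label{moment}
\BE R^{2d}<\infty .
\end{equation}
A point $p=(y,r)\in\X$ is called a {\em grain} and represents the closed ball
$B(y,r)$ with centre $y$ and radius $r(p):=r$. The union $Z$ of the grains of
$\Psi$ is the stationary Boolean model with radius distribution $\G$.
Statistical methods for this model are surveyed in \cite{Hall,Molchanov}. Our
subject is the estimator of $\G$ introduced by Hug, Last, Pawlas and Weil
\cite{HLPW}, which we now recall.

Fix a compact convex set $B\subset\R^d$ containing the origin $\o$ and at least
one other point. If $\BP(R=0)>0$, let $\o$ be an interior point of $B$. Put
\[
d_B(x,A):=\inf\{t\ge0:(x+tB)\cap A\neq\emptyset\},\qquad
B_{t,r}:=tB+B(\o,r),
\]
and write $|\cdot|_d$ for Lebesgue measure. Steiner's formula
\cite[Chapter 14]{SW} states that
$|B_{t,r}|_d=\sum_{j=0}^d\kappa_{d-j}V_j(B)t^jr^{d-j}$, where $\kappa_j$ is the
volume of the $j$-dimensional unit ball and the $V_j(B)\ge0$ are the intrinsic
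volumes. As $V_1(B)>0$, and $V_d(B)>0$ if $\BP(R=0)>0$, the derivative
\[
h_B(t,r):=\frac{\partial}{\partial t}|B_{t,r}|_d
\]
is positive for all $t>0$ and $\G$-almost all $r$. We also need
\begin{align*}
\F(t)&:=\BP\bigl(d_B(\o,Z)>t\bigr)=\exp\{-\gamma\BE|B_{t,R}|_d\},\\
\F^{(2)}(u;t,s)&:=\BP\bigl(d_B(\o,Z)>t,\ d_B(u,Z)>s\bigr).
\end{align*}
The $B$-distances in $(0,\infty)$ from a fixed point $x$ to the grains form a
Poisson process with intensity function $\gamma\BE h_B(\cdot,R)$, a non-zero
polynomial. So, almost surely on $\{x\notin Z\}$, exactly one grain is nearest
to $x$. Its radius is denoted by $r_B(x,Z)$.

Let $f:[0,\infty]\to\R^+$ be a measurable weight function with
$f(0)=f(\infty)=0$. Our standing assumptions on $f$ are
\begin{equation}\label{weight}
\beta:=\int_0^\infty f(t)\F(t)\,\d t>0,\qquad
\int_0^\infty(1+t)^df(t)\sqrt{\F(t)}\,\d t<\infty .
\end{equation}
For a bounded Borel set $W\subset\R^d$ and a measurable
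$\varphi:\R^+\to[-1,1]$, let
\[
\eta_W(\varphi):=\int_{W\setminus Z}\varphi\bigl(r_B(x,Z)\bigr)
\frac{f\bigl(d_B(x,Z)\bigr)}{h_B\bigl(d_B(x,Z),r_B(x,Z)\bigr)}\,\d x .
\]
If $\varphi$ is the indicator of a Borel set $C\subset\R^+$, we write $C$ in
place of $\varphi$. Given windows $W_n$, the estimator of \cite{HLPW} is
\[
\widehat\G_n(C):=\frac{\eta_{W_n}(C)}{\eta_{W_n}(\R^+)}\qquad(0/0:=0).
\]
We allow any bounded Borel sets $W_n$ of positive volume such that, as
$n\to\infty$,
\begin{equation}\label{windows}
v_n:=|W_n|_d\to\infty,\qquad
\omega_n(u):=v_n^{-1}|W_n\cap(W_n-u)|_d\to1\quad\text{for all }u\in\R^d .
\end{equation}

The main result of \cite{HLPW} (Theorems 3.1 and 3.2, in the numbering of the
arXiv version) is that $\eta_{W_n}(C)$ and $\widehat\G_n(C)$ are asymptotically
normal when $W_n=[-n,n)^d$, $\beta>0$ and
$\int_0^\infty(1+t^d)f(t)\,\d t<\infty$. These hypotheses imply \eqref{weight}
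and \eqref{windows}.

Section \ref{sec:second} introduces a coupling, proves the estimate on which
everything rests (Lemma \ref{key}), and deduces the asymptotic variance. The
central limit theorems follow in Section \ref{sec:normality}, where the method
is also compared with earlier ones. No result of \cite{HLPW} is assumed. Besides
Steiner's formula and textbook probability, we use only Mecke's formula
\cite[Theorem 4.1]{LP}: a Poisson process $\Pi$ on $\X$ with diffuse
$\sigma$-finite intensity measure $\lambda$ satisfies, for measurable $k\ge0$,
\[
\BE\sum_{p\in\Pi}k(p,\Pi)=\int\BE k(p,\Pi\cup\{p\})\,\lambda(\d p).
\]

\section{Second order properties}\label{sec:second}

Fix $\varphi$. For $x\in\R^d$ and a grain $p=(y,r)$, put
$\rho_x(p):=d_B(x,B(y,r))$ and
\[
g_x(p):=\varphi(r)\frac{f(\rho_x(p))}{h_B(\rho_x(p),r)},\qquad
A_x(p):=\{q\in\X:\rho_x(q)\le\rho_x(p)\},
\]
where $g_x(p):=0$ if $\rho_x(p)\in\{0,\infty\}$ or the denominator vanishes.
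We have $\rho_x(y,r)\le t$ if and only if $y-x\in B_{t,r}$. Hence the definition
of $h_B$ gives, for $\G$-almost all $r$ and all measurable $k\ge0$,
\begin{equation}\label{polar}
\int_{\R^d}g_x(y,r)\,k\bigl(\rho_x(y,r)\bigr)\,\d y
=\varphi(r)\int_0^\infty f(t)k(t)\,\d t .
\end{equation}
The same holds if we integrate over $x$ instead of $y$.

For a locally finite configuration $\mu\subset\X$, define
\begin{equation}\label{score}
X_x(\mu):=\sum_{p\in\mu}g_x(p)\I\bigl\{\mu\cap A_x(p)=\{p\}\bigr\},\qquad
H_W(\mu):=\int_WX_x(\mu)\,\d x,
\end{equation}
with $H_W(\mu):=0$ if the integral does not converge absolutely. Only a unique
nearest grain can contribute to the sum, so $\eta_W(\varphi)=H_W(\Psi)$ almost
surely. The argument $\Psi$ will usually be omitted.

To make a given grain $p$ the nearest one to $x$, we insert it and delete its
competitors. Thus, for a function $U$ of configurations, we put
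\[
\Psi^{x,p}:=\bigl(\Psi\setminus A_x(p)\bigr)\cup\{p\},\qquad
D_{x,p}U:=U(\Psi^{x,p})-U(\Psi).
\]
The grain $p$ will be weighted by the finite signed measure
\[
\nu_x(\d p):=g_x(p)\F(\rho_x(p))\,\Lambda(\d p).
\]
By \eqref{polar}, the image of $\nu_x$ under $p\mapsto(\rho_x(p),r(p))$ is
\begin{equation}\label{image}
\gamma f(t)\F(t)\,\d t\;\varphi(r)\,\G(\d r).
\end{equation}
Replacing $\varphi$ by $|\varphi|$ turns $g_x,X_x,\nu_x$ into
$|g_x|,|X_x|,|\nu_x|$. All these definitions commute with translations, which
act on the centres of the grains. In particular, $\nu_x$ is the translate of
$\nu_\o$ by $x$, and $D_{x,p+x}X_{u+x}$ is $D_{\o,p}X_u$ computed from
$\Psi-x$, a process with the same law as $\Psi$. We refer to this as
stationarity.

\begin{lemma}\label{identity}
We have $\BE H_W=\gamma\beta|W|_d\,\BE\varphi(R)$. Let $U$ be a measurable
complex function of configurations such that $\BE|U|$ and
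$\int_W\int\BE|D_{x,p}U|\,|\nu_x|(\d p)\,\d x$ are finite. Then $H_WU$ is
integrable and
\begin{equation}\label{cov}
\BE\bigl[(H_W-\BE H_W)U\bigr]=\int_W\int_\X\BE D_{x,p}U\,\nu_x(\d p)\,\d x .
\end{equation}
\end{lemma}

\begin{proof}
The event $\{\Psi\cap A_x(p)=\emptyset\}$ has probability $\F(\rho_x(p))$ and is
independent of $\Psi^{x,p}$. On this event, $\Psi\cup\{p\}=\Psi^{x,p}$. For
$\varphi,U\ge0$, Mecke's formula therefore gives
\[
\BE[X_xU]=\int_\X\BE U(\Psi^{x,p})\,\nu_x(\d p).
\]
Integrate over $x\in W$. Applied to $|\varphi|$ and $|U|$, the resulting
identity proves the integrability of $H_WU$, and by linearity it then holds for
$\varphi$ and $U$. The choice $U=1$ gives $\BE H_W=\int_W\nu_x(\X)\,\d x$, which
is evaluated by \eqref{image}. Subtracting $\BE H_W\,\BE U$ yields \eqref{cov}.
\end{proof}

\begin{lemma}\label{key}
$\displaystyle
K:=\int_\X\int_{\R^d}\BE|D_{\o,p}X_u|\,\d u\,|\nu_\o|(\d p)<\infty$.
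\end{lemma}

\begin{proof}
Fix $p$ with $t:=\rho_\o(p)<\infty$, and put $A:=A_\o(p)$ and
$\Psi^-:=\Psi\setminus A$. Since $\Psi^-$ and $\Psi\cap A$ are independent,
every grain $q$ with $\rho_u(q)<\infty$ satisfies
\begin{equation}\label{void}
\F(t)\,\BP\bigl(\Psi^-\cap A_u(q)=\emptyset\bigr)
=\F^{(2)}\bigl(u;t,\rho_u(q)\bigr)\le\sqrt{\F(t)\F(\rho_u(q))}.
\end{equation}

Both $\Psi^{\o,p}$ and $\Psi$ arise from $\Psi^-$ by adding grains, namely $p$
and those of $\Psi\cap A$, respectively. In the sum \eqref{score} for $X_u$, an
added grain $q$ can contribute its own term, and it can remove the term of a
grain $q'\in\Psi^-$ with $q\in A_u(q')$. Consequently
\begin{equation}\label{split}
|D_{\o,p}X_u|\le J_u(p)+\sum_{q\in\Psi\cap A}J_u(q),
\end{equation}
where
\begin{align*}
J_u(q):={}&|g_u(q)|\,\I\{\Psi^-\cap A_u(q)=\emptyset\}\\
&+\sum_{q'\in\Psi^-}|g_u(q')|\,\I\bigl\{\Psi^-\cap A_u(q')=\{q'\}\bigr\}
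\I\{\rho_u(q)\le\rho_u(q')\}.
\end{align*}
Mecke's formula for $\Psi^-$, \eqref{void} and \eqref{polar} give
\[
\sqrt{\F(t)}\,\BE J_u(q)\le|g_u(q)|\sqrt{\F(\rho_u(q))}
+\gamma\int_0^\infty f(s)\sqrt{\F(s)}\,\I\{\rho_u(q)\le s\}\,\d s .
\]
Below, $c_1,c_2,c_3$ are finite constants depending only on $B,\gamma,\G$ and
$f$. Integrate over $u$, using \eqref{polar}, the bound
$|B_{s,r}|_d\le c_1(1+s)^d(1+r)^d$ and \eqref{weight}:
\begin{align*}
\sqrt{\F(t)}\int_{\R^d}\BE J_u(q)\,\d u
&\le\int_0^\infty f(s)\sqrt{\F(s)}\bigl(1+\gamma|B_{s,r(q)}|_d\bigr)\,\d s\\
&\le c_2(1+r(q))^d .
\end{align*}
As $J_u$ depends only on $\Psi^-$, the sum in \eqref{split} has mean
$\int_A\BE J_u(q)\,\Lambda(\d q)$. Hence, by \eqref{moment},
\begin{align*}
\sqrt{\F(t)}\int_{\R^d}\BE|D_{\o,p}X_u|\,\d u
&\le c_2(1+r(p))^d+c_2\gamma\,\BE\bigl[(1+R)^d|B_{t,R}|_d\bigr]\\
&\le c_3(1+r(p))^d(1+t)^d .
\end{align*}
Finally, \eqref{image} and \eqref{weight} show that
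\[
K\le c_3\gamma\,\BE(1+R)^d\int_0^\infty(1+t)^df(t)\sqrt{\F(t)}\,\d t<\infty .
\qedhere
\]
\end{proof}

By Lemma \ref{key}, the function
$\tau(u):=\int_\X\BE D_{\o,p}X_u\,\nu_\o(\d p)$ is defined almost everywhere and
integrable. We set
\[
\sigma^2(\varphi):=\int_{\R^d}\tau(u)\,\d u .
\]
The rest of this section identifies this number and bounds it from below. The
convergence in Theorem \ref{clt1} needs only the two lemmas above.

\begin{proposition}\label{formula}
We have
\begin{equation}\label{sigma}
\sigma^2(\varphi)=\gamma\int_{\R^d}\tau_1(u)\,\d u
+\gamma^2\int_{\R^d}\tau_2(u)\,\d u,
\end{equation}
where $\tau_1$ and $\tau_2$ are the integrable functions given by
\begin{align*}
\gamma\tau_1(u)&=\int_\X g_\o(p)g_u(p)
\F^{(2)}\bigl(u;\rho_\o(p),\rho_u(p)\bigr)\,\Lambda(\d p),\\
\gamma^2\tau_2(u)&=\int_\X\int_\X g_\o(p)g_u(q)
\Bigl[\I\{q\notin A_\o(p),\,p\notin A_u(q)\}
\F^{(2)}\bigl(u;\rho_\o(p),\rho_u(q)\bigr)\\
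&\hspace{10em}-\F(\rho_\o(p))\F(\rho_u(q))\Bigr]\,\Lambda(\d q)\,\Lambda(\d p).
\end{align*}
\end{proposition}

\begin{proof}
Keep the notation of the last proof. In the sum $X_u(\Psi^-\cup\{p\})$, separate
the term of $p$ and apply Mecke's formula to the others. By the equality in
\eqref{void},
\begin{align*}
\F(t)\,\BE X_u(\Psi^{\o,p})
&=g_u(p)\F^{(2)}\bigl(u;t,\rho_u(p)\bigr)\\
&\quad+\int_{\X\setminus A}g_u(q)\I\{p\notin A_u(q)\}
\F^{(2)}\bigl(u;t,\rho_u(q)\bigr)\,\Lambda(\d q).
\end{align*}
Subtract $\F(t)\BE X_u=\F(t)\nu_u(\X)$ and integrate against
$g_\o(p)\Lambda(\d p)$. This gives $\tau=\gamma\tau_1+\gamma^2\tau_2$ almost
everywhere. The splitting is legitimate: by \eqref{void} and \eqref{polar}, the
integral defining $\tau_2(u)$ converges absolutely, while $\tau_1\ge0$ and
$\int\tau_1\,\d u\le(\int_0^\infty f\sqrt{\F}\,\d t)^2$. Since $\tau$ and
$\tau_1$ are integrable, so is $\tau_2$.
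\end{proof}

For $\varphi=\I_C$, these are the functions $\tau_1(C,\cdot)$ and
$\tau_2(C,\cdot)$ of \cite[Proposition 2.2]{HLPW}. To obtain the coordinates
used there, write $p=(-x,r)$ in $\tau_1$, and $p=(-x_1,r_1)$, $q=(u-x_2,r_2)$ in
$\tau_2$.

\begin{theorem}\label{asvar}
Under \eqref{moment}, \eqref{weight} and \eqref{windows},
$v_n^{-1}\var\eta_{W_n}(\varphi)\to\sigma^2(\varphi)$. Moreover:
\begin{enumerate}
\item[\rm(a)] if $\BE\varphi(R)=0$, then
$\sigma^2(\varphi)\ge\gamma\beta^2\,\BE[\varphi(R)^2]$;
\item[\rm(b)] if $0<\G(C)<1$, then $\sigma^2(C)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{key} and stationarity,
$D_{x,p}H_{W_n}=\int_{W_n}D_{x,p}X_u\,\d u$ almost surely for $|\nu_x|$-almost
all $p$, and Lemma \ref{identity} applies to $U=H_{W_n}$. Dominated convergence
gives
\[
\frac{\var H_{W_n}}{v_n}=\frac1{v_n}\int_{W_n}\int_{W_n}\tau(u-x)\,\d u\,\d x
=\int_{\R^d}\omega_n(u)\tau(u)\,\d u\to\sigma^2(\varphi).
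\]

For the lower bounds we correlate $H_{W_n}$ with a linear statistic. (This is an
elementary form of the variance bound from \cite{LP11} that is used in
\cite{HLPW}.) For measurable $\psi:\R^+\to[-1,1]$, let
$N_n:=\sum_{(y,r)\in\Psi}\I\{y\in W_n\}\psi(r)$, so that
$\var N_n=\gamma v_n\BE[\psi(R)^2]$. The difference $D_{x,p}N_n$ is the term of
$p$ minus the terms of $\Psi\cap A_x(p)$. Its absolute mean is at most
$1+\Lambda(A_x(p))$, which is $|\nu_x|$-integrable by \eqref{image} and
\eqref{weight}. Lemma \ref{identity} and stationarity yield
\[
\frac{\cov(H_{W_n},N_n)}{v_n}
=\int_\X\Bigl(b_n(p)-\int_{A_\o(p)}b_n\,\d\Lambda\Bigr)\,\nu_\o(\d p),
\]
where $b_n(y,r):=\omega_n(y)\psi(r)$. By dominated convergence and
\eqref{image}, this tends to
\[
L:=\gamma\beta\,\BE[\varphi(R)\psi(R)]
-\gamma^2\,\BE\varphi(R)\int_0^\infty f(t)\F(t)\,
\BE\bigl[\psi(R)|B_{t,R}|_d\bigr]\,\d t .
\]
The Cauchy--Schwarz inequality gives
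$L^2\le\sigma^2(\varphi)\,\gamma\,\BE[\psi(R)^2]$. For (a), take $\psi=\varphi$.
For (b), take $\varphi=\I_C$ and $\psi=1-\I_C$. Then $L<0$, because $\beta>0$
and $|B_{t,R}|_d>0$ almost surely for $t>0$.
\end{proof}

\begin{remark}\rm
Proposition \ref{formula} and Theorem \ref{asvar} contain
\cite[Theorem 2.4]{HLPW}. That theorem assumes
$\int_0^\infty f(t)\e^{-ct}\,\d t<\infty$ with
$4c=\gamma\kappa_{d-1}V_1(B)\BE R^{d-1}$, which implies the integrability in
\eqref{weight} because $\F(t)\le\e^{-4ct}$. Its windows are convex with inradius
tending to infinity, which implies \eqref{windows}. Indeed, if a convex set $W$
contains $B(z,\varrho)$ and $\delta:=\|u\|/\varrho\le1$, then
$(1-\delta)W+\delta z\subset W\cap(W-u)$.
\end{remark}

\section{Asymptotic normality}\label{sec:normality}

The proof in \cite{HLPW} adapts the $m$-dependent approximation of Heinrich and
Molchanov \cite{HM}, and most of its length goes into the covariances of the
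approximation error. General limit theorems for Poisson functionals are
available through stabilization \cite{PY,Trinh} and second order Poincar\'e
inequalities \cite{LPS,TY}. They involve moments of order above two of the
effect of adding a point. Here a ball of radius $r$ erases the data on a volume
of order $r^d$, so \eqref{moment} does not supply such moments.

We work with \eqref{cov} directly. It is a size-bias identity, as used in
Stein's method by Goldstein and Rinott \cite{GR} and, for coverage models, by
Goldstein and Penrose \cite{GP}. Closest to our argument is the Palm version for
random measures of Chen, R\"ollin and Xia \cite[Section 3]{CRX}, who derive
Berry--Esseen bounds from it. Since we seek no rate, a law of large numbers in
$L^1$ can take the place of their covariance estimates, and the first moment in
Lemma \ref{key} is enough. Applying Stein's idea to characteristic functions
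goes back to Tikhomirov \cite{Tikhomirov} and Bolthausen \cite{Bolthausen}.

\begin{theorem}\label{clt1}
Under \eqref{moment}, \eqref{weight} and \eqref{windows}, every measurable
$\varphi:\R^+\to[-1,1]$ satisfies
\[
S_n:=\sqrt{v_n}\Bigl(\frac{\eta_{W_n}(\varphi)}{v_n}
-\gamma\beta\,\BE\varphi(R)\Bigr)\dto N\bigl(0,\sigma^2(\varphi)\bigr),
\]
with $\sigma^2(\varphi)$ as in \eqref{sigma}.
\end{theorem}

\begin{proof}
Write $\sigma^2:=\sigma^2(\varphi)$ and
\[
\Delta_{x,p}:=\int_{\R^d}D_{x,p}X_u\,\d u,\qquad
Y_x:=\int_\X\Delta_{x,p}\,\nu_x(\d p).
\]
By Lemma \ref{key} and stationarity, $Y_x=Y(\Psi-x)$ for a measurable function
$Y$ with $\BE|Y|\le K$ and $\BE Y=\sigma^2$. We first check the mean ergodic
theorem
\begin{equation}\label{ergodic}
\delta_n:=\BE\Bigl|\frac1{v_n}\int_{W_n}Y_x\,\d x-\sigma^2\Bigr|\to0 .
\end{equation}
Given $\varepsilon>0$, martingale convergence provides a bounded function $Y'$,
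depending only on the grains with centres in some ball $B(\o,m)$, such that
$\BE|Y-Y'|\le\varepsilon$. The variables $Y'(\Psi-x)$ and $Y'(\Psi-x')$ are
independent if $\|x-x'\|>2m$, so their average over $W_n$ has variance
$O(1/v_n)$. Thus $\limsup\delta_n\le2\varepsilon$, which proves \eqref{ergodic}.

Now let $\chi_n(\theta):=\BE\e^{\im\theta S_n}$. Fix $\theta\in\R$ and put
\[
\ell_n(z):=\sqrt{v_n}\bigl(\e^{\im\theta z/\sqrt{v_n}}-1\bigr),\qquad z\in\R .
\]
This function has Lipschitz constant $|\theta|$, vanishes at $0$, and converges
pointwise to $\im\theta z$. Since $S_n=(H_{W_n}-\BE H_{W_n})/\sqrt{v_n}$, Lemma
\ref{identity} with the bounded function $U=\e^{\im\theta S_n}$ gives
\[
\chi_n'(\theta)=\im\,\BE[S_nU]
=\BE\Bigl[U\,\frac{\im}{v_n}\int_{W_n}\int_\X
\ell_n(D_{x,p}H_{W_n})\,\nu_x(\d p)\,\d x\Bigr].
\]
On the right, replace first $D_{x,p}H_{W_n}$ by $\Delta_{x,p}$, then
$\ell_n(z)$ by $\im\theta z$, and finally the resulting average
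$v_n^{-1}\int_{W_n}Y_x\,\d x$ by $\sigma^2$. The outcome is
$-\theta\sigma^2\chi_n(\theta)$. Note that
$\Delta_{x,p}-D_{x,p}H_{W_n}=\int_{\R^d\setminus W_n}D_{x,p}X_u\,\d u$ and
$|U|=1$. By stationarity, the three errors are bounded by the respective terms
in
\begin{align*}
|\chi_n'(\theta)+\theta\sigma^2\chi_n(\theta)|
\le{}&|\theta|\int_\X\int_{\R^d}(1-\omega_n(u))\,
\BE|D_{\o,p}X_u|\,\d u\,|\nu_\o|(\d p)\\
&+\int_\X\BE\bigl|\ell_n(\Delta_{\o,p})-\im\theta\Delta_{\o,p}\bigr|\,
|\nu_\o|(\d p)+|\theta|\delta_n .
\end{align*}
As $0\le\omega_n\le1$ and $|\ell_n(z)-\im\theta z|\le2|\theta z|$, the first two
terms tend to zero by Lemma \ref{key} and dominated convergence. The third does
so by \eqref{ergodic}. Each of the three is at most $2K|\theta|$. A last
application of dominated convergence shows that
\[
\e^{\sigma^2\theta^2/2}\chi_n(\theta)-1
=\int_0^\theta\e^{\sigma^2s^2/2}
\bigl(\chi_n'(s)+s\sigma^2\chi_n(s)\bigr)\,\d s\to0 .
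\]
L\'evy's continuity theorem completes the proof.
\end{proof}

The passage to the ratio is by Slutsky's theorem, as in \cite{HLPW}.

\begin{theorem}\label{clt2}
Under \eqref{moment}, \eqref{weight} and \eqref{windows}, let $C\subset\R^+$ be
a Borel set and $\alpha:=\G(C)$. Then
\[
\sqrt{v_n}\bigl(\widehat\G_n(C)-\G(C)\bigr)\dto N\bigl(0,\sigma_\G^2(C)\bigr),
\]
where
\begin{equation}\label{sigmaG}
\sigma_\G^2(C)=\frac{(1-\alpha)\sigma^2(C)+\alpha\,\sigma^2(\R^+\setminus C)
-\alpha(1-\alpha)\sigma^2(\R^+)}{\gamma^2\beta^2}.
\end{equation}
Moreover, $\sigma_\G^2(C)\ge\alpha(1-\alpha)/\gamma$, which is positive if
$0<\G(C)<1$.
\end{theorem}

\begin{proof}
Take $\varphi:=\I_C-\alpha$, so that $\BE\varphi(R)=0$. Whenever
$\eta_{W_n}(\R^+)>0$,
\[
\sqrt{v_n}\bigl(\widehat\G_n(C)-\alpha\bigr)
=\frac{\eta_{W_n}(\varphi)/\sqrt{v_n}}{\eta_{W_n}(\R^+)/v_n}.
\]
By Theorem \ref{clt1}, the numerator converges in distribution to
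$N(0,\sigma^2(\varphi))$ and the denominator converges in probability to
$\gamma\beta>0$. The limit of the ratio is thus centred normal with variance
$\sigma^2(\varphi)/(\gamma\beta)^2$. By Theorem \ref{asvar}(a), this variance is
at least $\alpha(1-\alpha)/\gamma$. To see that it equals \eqref{sigmaG}, let
$a$ and $b$ be the centred versions of $\eta_{W_n}(C)$ and
$\eta_{W_n}(\R^+\setminus C)$. Then
\[
\eta_{W_n}(\varphi)^2=\bigl((1-\alpha)a-\alpha b\bigr)^2
=(1-\alpha)a^2+\alpha b^2-\alpha(1-\alpha)(a+b)^2 .
\]
Take expectations, divide by $v_n$ and apply Theorem \ref{asvar}.
\end{proof}

\begin{remark}\rm
The lower bound $\alpha(1-\alpha)/\gamma$ is the asymptotic variance of the
empirical estimator that would be available if the radii of all grains with
centres in $W_n$ could be observed. Note also that \eqref{weight} admits every
weight of polynomial growth with $\beta>0$. An example is $f=\I_{(0,\infty)}$,
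which the central limit theorems of \cite{HLPW} exclude.
\end{remark}

\end{document}
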